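\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\TE}{\mathrm{TE}}
\newcommand{\TM}{\mathrm{TM}}
\newcommand{\Hb}{\overline{\mathrm{H}}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Monotonicity of the quantum reflection of antihydrogen
from the Casimir potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the probability $R$ of quantum reflection from the
Casimir-Polder potential increases strictly when the atom is slowed
down or the potential is uniformly weakened. The proof holds at all
energies, with the full retarded potential. It covers perfect mirrors,
all passive dielectric bulks with static permittivity up to 16,
undoped graphene, and slabs to first order in their thickness. It
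rests on the sign of the potential at imaginary distances. We also
obtain the bound $R\le 1/(1+4kb)$ at every wavevector $k$, where $-b$
is the imaginary part of the scattering length. Dividing the potential
by $q>1$ multiplies the lifetime of bouncing antihydrogen by a factor
between $q^{0.23}$ and $q^{1.77}$.
\end{abstract}

\maketitle

\section{Introduction}

A slow atom can bounce off a surface although the Casimir-Polder (CP)
force pulls it inwards. This quantum reflection has been seen on liquid
helium \cite{Yu} and on solids \cite{Shimizu,Pasquini}, and its theory
is reviewed in \cite{Trost}. It protects antihydrogen ($\Hb$) from
annihilation and fixes the lifetime of its gravitational quantum states
\cite{Voronin2005,Voronin2011}.

Dufour \textit{et al.} \cite{Dufour2013} computed the reflection of
$\Hb$ on bulks, slabs and graphene. They found that weaker potentials
reflect better, and related this paradox to the peak of the badlands
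function. The same trend follows at threshold from scaling when the
potential is a pure power \cite{Mody}. Liouville transformations later
turned the well into a wall, whose shape was found numerically to be
close to that of the $z^{-4}$ model \cite{Liouville}. More recent work
has refined the low energy expansion \cite{Crepin2019} and computed the
dependence on the atomic mass \cite{Guerout2026,Voronin2026}. General
bounds on one-dimensional reflection are also known \cite{Visser}. To
our knowledge, none of these results proves monotonicity for a realistic
potential, in either energy or strength. Some condition on the mirror is
needed, since the scattering length oscillates with the thickness of a
helium film on a substrate \cite{Crepin2017}.

In this paper we identify a sufficient condition and verify it. We
multiply the CP potential by a strength $\lambda>0$, and write $k$ for
the incident wavevector, $a$ for the scattering length and $b=-\im a$.
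Our results are
\begin{gather}
\frac{1-R}{R}=4k\,b(\lambda)\,e^{B(k^2,\lambda)}~,\label{main1}\\
\left|\frac{\dd\ln b}{\dd\ln\lambda}-1\right|\le\frac{4}{3\sqrt3}<0.77~.
\label{main2}
\end{gather}
Here $B$ vanishes at $k=0$ and is nondecreasing in $\lambda$. It is a
Bernstein function of $k^2$, meaning that its derivative is the Laplace
transform of a positive measure. In particular it is nonnegative,
nondecreasing and concave in $k^2$. Therefore $R$ decreases strictly
with $k$ and with $\lambda$.

Complex distances have long served in semiclassical estimates of
reflection \cite{Pokrovskii}. They are also used to treat zeros of
reflection as eigenvalues \cite{Bonnet} and Wronskians as spectral
determinants \cite{Dorey}. We borrow these ideas and combine them with a
positivity property of the CP potential. After stating this property we
derive \eqref{main1} from it, then establish it for bulks and thin
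slabs, and finally prove \eqref{main2}. As in \cite{Dufour2013}, the
potential is static, the temperature is zero and atoms reaching the wall
are absorbed.

\section{Casimir-Polder potential}

With $c=1$, $\xi=\kappa v$ and $x=v^2$, the potential of
\cite{Dufour2013} reads
\begin{gather}
V(z)=-\frac{\hbar}{2\pi}\int_0^\infty\!\dd\kappa\,\kappa^3e^{-2\kappa z}
\int_0^1\!\dd v\,\alpha(i\xi)\,h~,\label{V}\\
h=(2-x)\rho^\TM-x\rho^\TE~.\notag
\end{gather}
A perfect mirror has $h=2$. A bulk of permittivity $\epsilon=1+\chi$ has
\begin{equation}
\rho^\TM=\frac{\epsilon-S}{\epsilon+S}~,\quad
\rho^\TE=\frac{1-S}{1+S}~,\quad S=\sqrt{1+x\chi}~.\label{fresnel}
\end{equation}
We use only the spectral representations of a ground-state atom and a
passive dielectric,
\begin{equation}
\alpha(i\xi)=\sum_j\frac{f_j}{\omega_j^2+\xi^2}~,\quad
\epsilon(i\xi)=\epsilon_\infty+\int\!\frac{\dd\nu(\omega)}{\omega^2+\xi^2}~.
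\label{spectral}
\end{equation}
The $f_j$ are positive with a finite sum, which may include a continuum,
and the $\omega_j$ are bounded away from zero. The measure $\nu$ is
positive, $\epsilon_\infty\ge1$ and $1<\epsilon(0)<\infty$.

We set $U=-2mV/\hbar^2$. This function is analytic for
$|\arg z|\le2\pi/3$, and uniformly in that sector
\begin{equation}
U\underset{z\to0}{\simeq}\frac{\text{const}}{z^n}~,\qquad
U\underset{z\to\infty}{=}O(z^{-4})~,\label{regular}
\end{equation}
with a positive constant and $n=3$. To see this, rotate the $\kappa$
contour in \eqref{V} by $-\frac38\arg z$. Then $\re\xi^2\ge0$, so that
$h$ is bounded and $|\alpha|\le C/(1+|\xi|^2)$. The integral over $v$ is
bounded. Its product with $\kappa$ is also bounded, and tends to
$\int_0^\infty\alpha\,h|_{x=0}\,\dd\xi$ as $\kappa\to\infty$. Rescaling
$\kappa$ by $1/z$ gives \eqref{regular}. For the thin slabs of
Sec.~\ref{slab}, $h$ contains one more factor $\kappa$ and $n=4$.

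The property on which everything will depend is
\begin{equation}
\re U(-iy)\ge0\qquad\text{for all }y>0~.\label{P}
\end{equation}
Sections \ref{reflection} and \ref{low} apply to any $U$ which is
positive on the real axis, is analytic in the above sector, and obeys
\eqref{P} and \eqref{regular} with $n=3$ or $4$.

\section{Quantum reflection of $\Hb$}\label{reflection}

The Schr\"odinger equation is
\begin{equation}
\psi''+(k^2+\lambda U)\psi=0~.\label{schrod}
\end{equation}
We single out the absorbed solution $\psi$ and the incident solution $f$,
\begin{equation}
\psi\underset{z\to0}{\simeq}(\lambda U)^{-1/4}
e^{-i\int_{z_0}^z\sqrt{\lambda U}\,\dd z'}~,\quad
f\underset{z\to\infty}{\simeq}e^{-ikz}~,\label{asym}
\end{equation}
with $z_0>0$ fixed. Their Wronskian is $\cW(k)=f\psi'-f'\psi$. Writing
$\psi=c_-f+c_+f^*$ gives $\cW=2ikc_+$ and $R=|c_+/c_-|^2$. The conserved
current $\im(\psi^*\psi')=-1$ gives $k(|c_-|^2-|c_+|^2)=1$.

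At $k=0$ the wave behaves as $\cW(0)(z-a)$ far from the wall, and the
same current gives $b\,|\cW(0)|^2=1$. Hence \eqref{main1} holds with
\begin{equation}
B=2\ln\left|\cW(0)/\cW(k)\right|~.\label{B}
\end{equation}

The Wronskian may be evaluated at complex $z$. By the Liouville-Green
theorem (\cite{Olver}, Ch.~6), WKB forms are asymptotic to exact
solutions along paths where the real part of their exponent is
monotonic, provided that the error integral converges. Near the origin
the integrand of this integral is $O(|z|^{n/2-2})$, by \eqref{regular}
and Cauchy's estimates. At infinity $zU$ is integrable. The forms
\eqref{asym} therefore hold throughout the quadrant
$-\pi/2\le\arg z\le0$, inside which both exponentials are decaying (or
constant, for $f$ at $k=0$).

On the edge $z=-iy$, equation \eqref{schrod} becomes
\begin{equation}
-\partial_y^2f+(k^2+\lambda U_1+i\lambda U_2)f=0~,
\end{equation}
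with $U(-iy)=U_1+iU_2$ and $U_1\ge0$. For $\delta>0$ and $k\ge0$, an
integration by parts gives
\begin{equation*}
-\re f^*\partial_yf\big|_{\delta}=\int_\delta^\infty\!
\left(|\partial_yf|^2+(k^2+\lambda U_1)|f|^2\right)\dd y>0~.
\end{equation*}
Thus $f(-i\delta)\neq0$. Also $\cW(k)\ne0$, since otherwise $f$ would be
proportional to $\psi$ and the left side would vanish as $\delta\to0$.

Near the origin $f$ is then dominated by the growing WKB wave. Its
coefficient is proportional to $\cW(k)$ and its leading form does not
depend on $k$. With $F_\delta(k)=e^{k\delta}f(-i\delta)$, we deduce that
$B$ is the limit as $\delta\to0$ of
\begin{equation}
B_\delta=2\ln\left|F_\delta(0)/F_\delta(k)\right|~.
\end{equation}

Now $F_\delta$ is the Jost function of a bounded, integrable complex
potential on $(\delta,\infty)$, and it is continuous at $k=0$. Let
$H_0=-\partial_y^2+k^2$ with a Dirichlet condition at $\delta$, and put
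\begin{equation*}
H=H_0+\lambda U_1~,\qquad G=(H+i\lambda U_2)^{-1}~.
\end{equation*}
The Jost-Pais formula \cite{JostPais,Gesztesy} states that
$F_\delta=\det[1+\lambda(U_1+iU_2)H_0^{-1}]$. Differentiating it gives
\begin{equation}
\frac{\partial B_\delta}{\partial k^2}=2\,\Tr\left(H_0^{-1}-\re G\right)~,
\label{trace}
\end{equation}
where $\re G=(G+G^\dagger)/2=GHG^\dagger$. Inverting this product, we
find
\begin{equation}
(\re G)^{-1}=H_0+\lambda U_1+
U_2\left(\frac{H_0}{\lambda^2}+\frac{U_1}{\lambda}\right)^{-1}U_2~.
\label{key}
\end{equation}
Inversion reverses the order of positive operators. As $U_1\ge0$, the
last two terms in \eqref{key} are nonnegative and nondecreasing in
$\lambda$. So is the trace \eqref{trace}, and therefore so is $B_\delta$.

The trace \eqref{trace} can also be written as
\begin{equation*}
\int_0^\infty\!\dd t\,e^{-k^2t}\int_\delta^\infty\!\dd y\,
\left[K_0(t;y,y)-\re K(t;y,y)\right]~,
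\end{equation*}
where $K$ and $K_0$ are the Dirichlet heat kernels with and without the
potential. Since $U_1\ge0$, the Feynman-Kac formula gives $|K|\le K_0$.
Hence $B_\delta$ is a Bernstein function of $k^2$. This property and
monotonicity in $\lambda$ both survive pointwise limits
(\cite{Schilling}, Ch.~3). All the stated properties of $B$ follow.

\section{Positivity condition}\label{positivity}

We now prove \eqref{P} for bulk mirrors. Exchanging the integrals in
\eqref{V} gives, up to a positive factor,
\begin{gather}
z^3U=\int_0^\infty\!\dd\xi\,\alpha\,\Pi(2\xi z)~,\label{Pi}\\
\Pi(s)=s^3\!\int_0^1\frac{\dd v}{v^4}\,e^{-s/v}\,h~,\notag
\end{gather}
where $\epsilon$ is evaluated at $i\xi$. Condition \eqref{P} says that
$J=\im(z^3U)$ is nonnegative at $z=-iy$. Our assumptions do not involve a
length scale, so we take $2y=1$.

Let $\cG$ be the set of functions
$F(\xi)=\int_0^\infty e^{-\sigma\xi^2}\dd\mu_F(\sigma)$ with $\mu_F$ a
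finite positive measure. We write
\begin{equation*}
\langle\phi,F\rangle=\int\phi\,\dd\mu_F~,\qquad
\bar\phi(\sigma)=\sup_{\sigma'\ge\sigma}\phi(\sigma')~.
\end{equation*}
Products in $\cG$ correspond to convolutions of measures, so that
\begin{equation}
\langle\phi,FL\rangle\le L(0)\,\langle\bar\phi,F\rangle
\qquad(F,L\in\cG)~.\label{conv}
\end{equation}

By \eqref{spectral}, $\alpha$ and $\chi$ belong to $\cG$. So does
$u=1-1/\epsilon$, because the reciprocal of a Stieltjes function of
$\xi^2$ is a Bernstein function (\cite{Schilling}, Ch.~7), here bounded
by 1. We call a function of $u$ \emph{positive} if its Taylor
coefficients are nonnegative. The positive functions used below are
analytic for $|u|<1$ and thus belong to $\cG$.

The limit $z\to-iy$ may be taken separately for each Gaussian. Indeed,
rotating $\xi$ by $-\frac13\arg z$ shows that
$\int e^{-\sigma\xi^2}(\xi z)^je^{-2\xi z}\dd\xi$ is bounded by $C_j/|z|$
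for $\re z\ge0$, uniformly in $\sigma$. Dominated convergence then
applies.

The kernels $(1+s)e^{-s}$ and $(2+2s+s^2)e^{-s}$ lead in this way to
\begin{align*}
\Psi_0(\sigma)&=\int_0^\infty(\sin\xi-\xi\cos\xi)\,e^{-\sigma\xi^2}\dd\xi~,\\
\Psi_1(\sigma)&=3\Psi_0+2\sigma\,\dd\Psi_0/\dd\sigma~.
\end{align*}
We set $X=1/(4\sigma)$. Termwise integration gives
$\Psi_0=\frac83X^2\,{}_1F_1(2;\frac52;-X)$. Euler's integral and Jensen's
inequality then give
\begin{equation}
\Psi_0=2X^2\!\int_0^1\frac{t\,e^{-Xt}\,\dd t}{\sqrt{1-t}}
\ge\frac83X^2e^{-4X/5}~.\label{jensen}
\end{equation}

\emph{Mirrors without dispersion.} For a perfect mirror,
$J=2\langle\Psi_1,\alpha\rangle$. This is positive because $\mu_\alpha$
has the decreasing density $\sum_jf_je^{-\omega_j^2\sigma}$, while
\begin{equation*}
\int_0^\sigma\Psi_1\,\dd\sigma'=2\sigma\Psi_0+\int_0^\sigma\Psi_0\,\dd\sigma'>0~.
\end{equation*}
Replacing $h$ by a step $\mathbf 1_{v<v_0}$ only rescales $s$. By
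superposition, \eqref{P} holds whenever $h$ is nonnegative, independent
of frequency and nonincreasing in $x$.

\emph{Dispersive dielectrics.} From \eqref{fresnel} we have
\begin{align*}
h&=\frac{2(S-1)^2}{\chi}+\frac{2(\epsilon-S^2)}{\epsilon+S}~,\\
\partial_xh&=2-\frac{\epsilon+1}{S}+\frac{\epsilon\chi^2}{S(\epsilon+S)^2}~.
\end{align*}
At $x=1$ the derivative vanishes and $h=2\eta$, with
$\eta=(\sqrt\epsilon-1)/(\sqrt\epsilon+1)$. Differentiating again, with
$T=\epsilon/(\epsilon+S)$, gives
\begin{equation}
\partial_x^2h=\frac NS~,\quad
N=\frac{\chi}{S^2}\Big(1+\frac u2\Big)+u^3T^2\Big(T+\frac12\Big)~.\label{N}
\end{equation}
Thus $h$ decreases with $x$, which settles the case of a constant
$\epsilon$ of any size. In general, we insert Taylor's formula about
$x=1$ in \eqref{Pi}:
\begin{equation*}
\Pi=2\eta\,(2+2s+s^2)e^{-s}
+\int_0^1\!4v^3\frac NS\Big(1+\frac sv\Big)e^{-s/v}\,\dd v~.
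\end{equation*}
This yields
\begin{equation}
J=2\langle\Psi_1,\alpha\eta\rangle+\int_0^1\!4v^4
\big\langle\Psi_0(v^2\sigma),\alpha N/S\big\rangle\,\dd v~.\label{J}
\end{equation}

The functions $\chi/S^2=u/[1-(1-x)u]$ and
$1-1/S=1-(1-x\chi/S^2)^{1/2}$ are positive. So is $1-S/\epsilon$, as one
sees by expanding
\begin{equation*}
S/\epsilon=\Lambda\sqrt{1-(xu/2\Lambda)^2}~,\qquad\Lambda=1-(1-x/2)u~.
\end{equation*}
Hence $T=1/[2-(1-S/\epsilon)]$ is positive. With $N_0=u+u^2/2$, it
follows that $N-N_0$ and $N/u$ are positive. Moreover
$N/u\le\frac32(1+1/x)$.

Next, $\eta/u=(1+\sqrt{1-u})^{-2}=\sum_jc_ju^j$, with $c_0=1/4$ and
$c_{j+1}/c_j=(2j+3)/(2j+6)\ge1/2$. By induction, dividing this series by
$1+u/2$ leaves coefficients between $0$ and $c_j$. Therefore
$\eta=N_0(\frac14+L)$ with $L$ positive.

From now on we assume $\epsilon(0)\le16$. At $\xi=0$ we then have
\begin{equation*}
L\le\frac{16}{25}\cdot\frac{32}{47}-\frac14<\frac3{16}~,\qquad
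S\le S_0\equiv\sqrt{1+15v^2}~.
\end{equation*}
We apply \eqref{conv} to the factors $L$ and $1-1/S$ in \eqref{J}:
\begin{align}
J\ge{}&\big\langle\tfrac12\Psi_1-\tfrac38\Psi_-,\alpha N_0\big\rangle\notag\\
&+\int_0^1\!4v^4\big\langle\phi_v(v^2\sigma),\alpha N\big\rangle\,\dd v~.
\label{J2}
\end{align}
Here $\Psi_-=\overline{(-\Psi_1)}$ and
$\phi_v=\Psi_0-(1-1/S_0)\bar\Psi_0$. It remains to estimate these
functions, which no longer depend on the atom or the material.

Kummer's transformation gives
\begin{equation*}
\Psi_0=e^{-X}\sum_{j\ge2}p_j\frac{X^j}{j!}~,\qquad
p_j=2+\frac1{2j-1}+\frac3{2j-3}~.
\end{equation*}
The sequence $p_j$ is convex and decreases to 2. Consequently
\begin{equation*}
e^X\partial_X\Psi_0=\tfrac{16}3X-\tfrac{16}{15}X^2-\tfrac8{105}X^3
-\sum_{j\ge4}d_j\frac{X^j}{j!}~,
\end{equation*}
with $0<d_j\le64/315$. The right side changes sign only once. At
$X=13/4$ it exceeds $3.45-2.15$. So $\Psi_0$ has a single maximum, at
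some $X_m>13/4$, and then decreases to 2.

In terms of Dawson's integral,
$\Psi_0=2\sqrt X(1+2X)\,\mathrm{Daw}(\sqrt X)-2X$, whence
\begin{equation*}
2X(1+2X)\,\partial_X\Psi_0=8X^2-(4X^2-4X-1)\Psi_0~.
\end{equation*}
The maximum value is thus $8X_m^2/(4X_m^2-4X_m-1)<3$. It follows that
$\phi_v=\Psi_0/S_0$ for $X\le X_m$, and that
$\phi_v\ge3/S_0-1\ge-1/4$ for $X>X_m$.

In \eqref{J2}, $\phi_v(v^2\sigma)$ can therefore be negative only if
$v^2>8/15$ and $X>13v^2/4>1.7$. We bound this negative part by
$\frac14\mathbf 1_{X>1.7}$, which is nonincreasing in $\sigma$. We apply
\eqref{conv} to the factor $N/u$, and then enlarge $u$ to $N_0$. The
resulting coefficient is
\begin{equation*}
\frac32\int_{\sqrt{8/15}}^1(v^2+v^4)\,\dd v<0.55~.
\end{equation*}
In the positive part $\phi_v^+$ we reduce $N$ to $N_0$. We obtain
$J\ge\langle\Theta,\alpha N_0\rangle$, with
\begin{gather}
\Theta=\tfrac12\Psi_1-\tfrac38\Psi_-+D-0.55\,\mathbf 1_{X>1.7}~,\\
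D=\int_0^1 4v^4\phi_v^+(v^2\sigma)\,\dd v\ge0~.\notag
\end{gather}

To show that $\Theta\ge0$, we write
$\Psi_1=e^{-X}\sum_{j\ge2}q_jX^j/j!$, where
\begin{equation*}
q_j=6+\frac{80j^2-188j+90}{(2j-1)(2j-3)(2j-5)}~.
\end{equation*}
Here $q_2=-16/3$, $q_3=112/5$, and $q_j>6$ for all $j\ge3$. Hence
\begin{equation}
-\Psi_1\le M(X)\equiv\tfrac83X^2e^{-X}\left(1-\tfrac75X\right)~.
\end{equation}
The function $M$ increases up to $X\simeq0.436$, where it reaches its
maximum. This maximum is below $0.128$, so that $\Psi_-<0.128$
everywhere.

If $X\le13v_0^2/4$, we use \eqref{jensen} for $v\ge v_0$ and apply
Jensen's inequality once more:
\begin{gather*}
D\ge\tfrac{32}3\,I\,X^2\exp\left(-\tfrac45XI'/I\right)~,\\
I=\int_{v_0}^1\frac{\dd v}{S_0}~,\qquad
I'=\int_{v_0}^1\frac{\dd v}{v^2S_0}=\frac{S_0(v_0)}{v_0}-4~.
\end{gather*}
The values of $(I,I')$ are $(0.2557,0.8990)$ for $v_0=1/3$ and
$(0.1675,0.3589)$ for $v_0=1/2$. Four ranges complete the proof.
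\begin{enumerate}
\item For $X\le0.35$, the choice $v_0=1/3$ gives
$D\ge2.72X^2e^{-2.82X}$. This exceeds $\frac73X^2e^{-2.4X}$, which is at
least $\frac78M\ge\frac38\Psi_--\frac12\Psi_1$.
\item For $0.35\le X\le13/16$, the choice $v_0=1/2$ gives
$D\ge1.78X^2e^{-1.72X}>0.119>\frac78\times0.128$.
\item For $13/16\le X\le1$, we have
$\frac12\Psi_1\ge-\frac12M(13/16)>0.053>\frac38\times0.128$.
\item For $X\ge1$, the values of $q_j$ give
$\frac12\Psi_1\ge3[1-e^{-X}(1+X+X^2/2)]$. This increasing function
exceeds $0.24$ at $X=1$ and $0.72$ at $X=1.7$. Only $0.048$ and $0.598$
are needed.
\end{enumerate}

Condition \eqref{P} thus holds for every passive bulk with
$\epsilon(0)\le16$, whatever its absorption spectrum. This includes the
silicon ($11.87$) and silica ($3.0$) models of \cite{Dufour2013}, as well
as liquid helium.

\section{Reflection on a thin slab}\label{slab}

For undoped graphene, the Dirac model \cite{Bordag} gives
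$\rho^\TM=\zeta/(\zeta+w)$ and $\rho^\TE=-\zeta w/(1+\zeta w)$. Here
$\zeta<1$ is $\pi/2$ times the fine structure constant,
$w^2=x+(1-x)v_F^2$, and $v_F<1$ is the Fermi velocity. The function $h$
does not depend on frequency, and
\begin{align*}
\partial_xh={}&\frac{\zeta(w^2-1)}{(1+\zeta w)(\zeta+w)}\\
&+\zeta\,\partial_xw\left[\frac{x}{(1+\zeta w)^2}-\frac{2-x}{(\zeta+w)^2}\right]~.
\end{align*}
Both terms are nonpositive, because $w\le1$ and $1+\zeta w\ge\zeta+w$.
Condition \eqref{P} follows from the case without dispersion.

For a dielectric slab of thickness $d$, each amplitude $\rho$ is replaced
by $\rho(1-e^{-2\kappa Sd})/(1-\rho^2e^{-2\kappa Sd})$. To first order
in $d$,
\begin{equation}
h=\frac{\kappa d}2\left[\chi\,(2-x+x^2)+u\,(2-3x+x^2)\right]~.\label{thin}
\end{equation}
Both $\alpha\chi$ and $\alpha u$ belong to $\cG$. A Gaussian multiplied
by a polynomial $P(x)$ contributes to $\re U(-i/2)$ in proportion to
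\begin{multline*}
\int_0^1\!\dd v\,P(v^2)\int_0^\infty\!\dd\kappa\,\kappa^4
e^{-\sigma v^2\kappa^2}\cos\kappa\\
=\sqrt{\pi X}\int_X^\infty P(X/t)\,(8t^3-24t^2+6t)\,e^{-t}\,\dd t~.
\end{multline*}
For the two polynomials in \eqref{thin}, the last integral equals
\begin{gather*}
e^{-X}(16X^3-8X^2+14X+12)+6X^2E_1(X)~,\\
e^{-X}(8X^2+18X+12)+6X^2E_1(X)~,
\end{gather*}
where $E_1$ is the exponential integral. Both are positive, so \eqref{P}
holds for any finite $\epsilon(0)$. In this limit the thickness plays the
role of $\lambda$.

\section{Low energy limit}\label{low}

We finally prove \eqref{main2} by making the strength complex,
$\lambda=|\lambda|e^{i\vartheta}$ with $-\pi/2<\vartheta<\pi$.

Let $W=z^3U$. Its imaginary part vanishes on the positive real axis and
is nonnegative for $z=-iy$. By \eqref{regular}, $W$ decays at infinity
and is $O(1/|z|)$ at the origin. The Phragm\'en-Lindel\"of principle then
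gives $\im W\ge0$ in the whole quadrant between these two axes.

At $k=0$ we put $t=1/z$ and $\Phi=t\psi$. This function obeys
\begin{equation}
\Phi''+\lambda\frac{W}{t}\,\Phi=0~,\qquad a=-\frac{\Phi'(0)}{\Phi(0)}~,
\label{Phi}
\end{equation}
with primes now denoting $\dd/\dd t$. The coefficient $W/t$ is bounded
near $t=0$.

For each $\vartheta$ we can choose a ray $t=re^{i\beta}$ with
$0\le\beta\le\pi/2$ and $0<\beta+\vartheta<\pi$. The exponent of the
absorbed wave \eqref{asym} is asymptotically a positive multiple of
$i\sqrt\lambda\,t^{(n-2)/2}$, so this wave decays along the ray. The
allowed rays for a given $\lambda$ lie in one sector of decay and select
the same solution. Its Liouville-Green series is analytic in $\lambda$.

We multiply \eqref{Phi} by $\Phi^*$ and integrate along the ray:
\begin{equation*}
\frac{\Phi^*(0)\Phi'(0)}{\lambda}=\int_0^\infty\! W|\Phi|^2\frac{\dd r}{r}
-\frac{e^{-i(\beta+\vartheta)}}{|\lambda|}\int_0^\infty\!|\Phi'|^2\dd r~.
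\end{equation*}
The right side has a strictly positive imaginary part, so
$\Phi(0)\ne0$. It follows that $\im(-a/\lambda)$ is a positive harmonic
function on $-\pi/2<\arg\lambda<\pi$. For real $\lambda>0$ it equals
$b/\lambda$.

The variable $Z=(i\lambda)^{2/3}$ maps this sector onto the upper
half-plane, and positive $\lambda$ onto the ray $\arg Z=\pi/3$. Harnack's
inequality bounds the gradient of the logarithm of a positive harmonic
function by $1/\im Z$. Hence
\begin{equation}
\left|\frac{\dd\ln(b/\lambda)}{\dd\ln\lambda}\right|
\le\frac23\,\frac{|Z|}{\im Z}=\frac4{3\sqrt3}~,
\end{equation}
which is \eqref{main2}.

We now combine \eqref{main1} and \eqref{main2}. Let $\Omega=(1-R)/R$ and
$\gamma=1-4/(3\sqrt3)>0.23$. For all $k'\ge k>0$ and
$\lambda'\ge\lambda>0$,
\begin{gather}
\frac{\Omega(k',\lambda')}{\Omega(k,\lambda)}\ge
\frac{k'}{k}\Big(\frac{\lambda'}{\lambda}\Big)^{\gamma}~,\label{odds}\\
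0<R\le\frac1{1+4kb}~.\label{bound}
\end{gather}
The power of $k$ in \eqref{odds} is optimal, and \eqref{bound} is exact
to first order in $k$.

Concavity of $B$ gives two-sided estimates. If $b$ and the value of $R$
at one energy $E_0$ are known, then at any energy $E$ the value $B(E)$
lies between $B(E_0)$ and $(E/E_0)B(E_0)$. Table \ref{check} compares
\eqref{bound} with published values for silica. The values of $B$ deduced
from them are increasing and concave, as required.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
$E/E_1$ & $10^2$ & $10^3$ & $10^4$ & $10^5$\\ \hline
$R$ (\%), from \cite{Liouville} & 86.1 & 63.2 & 28.0 & 5.6\\
bound \eqref{bound} (\%) & 86.9 & 67.8 & 40.0 & 17.4\\
$B$ & 0.07 & 0.20 & 0.54 & 1.27\\ \hline
\end{tabular}
\caption{\label{check}Reflection on a silica bulk, with $E_1=1.407$~peV
and $b=272.6$ Bohr radii \cite{Dufour2013}, so that
$4kb\simeq0.01503\sqrt{E/E_1}$.}
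\end{table}

The lifetime of the quantum bouncer is $\tau=\hbar/(2mgb)$
\cite{Voronin2011}. By \eqref{main2}, dividing the potential by $q>1$
multiplies $\tau$ by a factor between $q^{\gamma}$ and $q^{2-\gamma}$.

For isotopes arriving with the same velocity, both $k$ and $\lambda$ are
proportional to the mass. The lighter isotope is therefore better
reflected at every velocity, and $\Omega$ grows at least as fast as
$m^{1+\gamma}$.

\section{Conclusion}

We have shown that slower atoms and uniformly weaker potentials give
strictly more quantum reflection, at all energies and with explicit
rates. The reason is the sign \eqref{P} of the potential at imaginary
distances. We proved it for perfect mirrors, bulks without dispersion,
passive bulks with $\epsilon(0)\le16$, undoped graphene and slabs to
first order in thickness.

We have not established this sign for dispersive bulks of larger
permittivity, such as metals. Slabs of finite thickness and layered
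mirrors are not covered either. Finally, our comparison concerns
proportional potentials, and does not order two materials whose
potentials have different shapes.

\end{document}
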